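\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\sh}{\operatorname{sh}}

\title[The braid relation and non-Hopfian Hurwitz curves]
{Band generators, the braid relation, and non-Hopfian Hurwitz curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suciu has written down braid monodromy factorizations of degree $12$ whose
Hurwitz curves have groups $\BS(1,2)\times\Z$ and $\BS(2,3)\times\Z$, the
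second being non-Hopfian.  We give a short proof of his theorem, with every
braid computation carried out by hand.  The twisting band satisfies the braid
relation with one of the factors that it twists, so it belongs to the monodromy
group, and no band lemma is needed.  Kulikov's doubling formula, the other
ingredient, reduces to a telescoping product.  The same argument realizes
$\BS(k,k+1)\times\Z$ for every $k\ge1$, already in degree $9$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Groups of Hurwitz curves}
A Hurwitz curve is a real surface $\overline H\subset\CP^2$ that avoids the
center of a fixed pencil of lines, is complex analytic near finitely many of
its points, and elsewhere meets the lines of the pencil transversally and
positively.  The notion goes back to Moishezon \cite{Moishezon}; see
\cite[Def.~5.1]{Kulikov04} for the full definition.  Removing a general line of
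the pencil leaves an affine curve $H\subset\C^2$.  Kulikov \cite{Kulikov04}
characterized the groups $\pi_1(\C^2\setminus H)$ by means of a doubling
operation on braid factorizations.  Kulikova \cite{Kulikova} deduced that the
non-Hopfian group $\BS(2,3)\times\Z$ is among them, where
\[
\BS(k,k+1)=\la a,t\mid t^{-1}a^kt=a^{k+1}\ra .
\]
Suciu \cite{Suciu} observed that Kulikov's procedure gives a curve of degree
$768$ for this group, and found an explicit one of degree $12$.

\subsection{Suciu's curves}
In the statement below, $\sigma_i$ are the Artin generators and $\Delta_m^2$ is
the full twist of the braid group $B_m$.  The doubling $d$, the factorwise
conjugation $\lambda(b)$, and the Zariski--van Kampen group $G(\cdot)$ are
defined in \S\ref{sec:prelim}.

\begin{theoremx}[Suciu {\cite[\S1.3]{Suciu}}]
\label{thm:main}
Put $s=d(\Delta_3^2,\Delta_3^2,\Delta_3^2,\Delta_3^2)$ and
\[
g_1=\sigma_1^{-1}\sigma_2\sigma_3^{-1}\sigma_2,\qquad
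g_2=\sigma_2\sigma_3^{-1}\sigma_4^{-2}\sigma_5^{-2}\sigma_4^{-1}\sigma_3\sigma_2 .
\]
For $k\in\{1,2\}$, let $b_k=g_k\sigma_1g_k^{-1}\in B_6$ and
$T_k=d\bigl(\lambda(b_k)(s),s,s,s\bigr)$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item \label{a1}
The product of $T_k$ is $\Delta_{12}^2$.  Of its $52$ factors, $16$ are
conjugate to $\Delta_3^2$ and $36$ to $\sigma_1$.
\item \label{a2}
There is an isomorphism $G(T_k)\to\BS(k,k+1)\times\Z$, with $\Z=\la z\ra$, under
which $x_j$ goes to $t$, $ta$, $(t^2a)^{-1}z$ for $j\equiv1,2,0\pmod3$,
respectively.
\item \label{a3}
Some Hurwitz curve $\overline H_k$ of degree $12$ has braid monodromy
factorization $T_k$.  Its components are an octic of geometric genus $5$ and a
smooth quartic of genus $3$.  Its only singularities are $16$ ordinary triple
points, each with two branches on the octic and one on the quartic.  Moreover,
\[
\pi_1(\C^2\setminus H_k)\cong\BS(k,k+1)\times\Z,\qquad
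\pi_1(\CP^2\setminus\overline H_k)\cong\BS(k,k+1)\times\Z/4 .
\]
\end{enumerate}
When $k=2$, these two groups are neither Hopfian nor residually finite.
\end{theoremx}

\subsection{The simplification}
The proof in \cite[\S5]{Suciu} quotes Kulikov's doubling formula and his
description of the group of a double.  It then proves a refinement of Kulikov's
band lemma \cite[Lem.~3.4]{Kulikov04}, comparing normal closures in a free group
with the help of a partner string.  This is applied to endpoint loops of $b_k$,
words of lengths $15$ and $19$ whose computation is not displayed.

We work with the monodromy group instead.  Each $b=b_k$ satisfies $bcb=cbc$ for
some factor $c$ of $s$, and this relation can be written as
\begin{equation}
\label{eq:key}
b=c\,(bcb^{-1})\,c^{-1}.
\end{equation}
Both $c$ and $bcb^{-1}$ are factors of $T_k$.  Hence the ten twisted factors may
be traded for the single band $b$, which imposes a single relation.  We find
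that relation by a few Hurwitz moves in $F_2\times\Z$, where no long words arise.
The doubling formula is proved in a few lines (Lemma~\ref{lem:double}).

The factorizations $T_k$ are Suciu's, and we pass from a factorization to its
curve as he does.  The use of \eqref{eq:key} is modeled on a device for twisted
fiber sums of Lefschetz fibrations: twisting along a curve that meets a
vanishing cycle once kills that curve in the fundamental group; see Korkmaz
\cite[Thm.~3.2]{Korkmaz}.  The bands $\sigma_{i,j}$ and the rotation $\delta$
below are, up to convention, those of Birman, Ko and Lee \cite{BKL}.
Geometrically, conjugating part of a factorization by a band is the braiding of
Auroux, Donaldson and Katzarkov \cite{ADK}; see \cite{Auroux}.

\subsection{Lower degree}
The words $g_1$ and $g_2$ came from a computer search.  Our proof suggests a
formula that works for all $k$, and it needs only nine strings.

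\begin{theoremx}
\label{thm:nine}
Let $k\ge1$ and $h_k=\sigma_1^{-1}(\sigma_2\sigma_3)^{-3(k+1)}$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item \label{b1}
Parts \ref{a1}--\ref{a3} of Theorem~\ref{thm:main} hold for this $k$, with $h_k$
in place of $g_k$.
\item \label{b2}
There is a Hurwitz curve of degree $9$ with affine group $\BS(k,k+1)\times\Z$
and projective group $\BS(k,k+1)\times\Z/3$.  Its components are a sextic of
geometric genus $1$ and a smooth cubic, and its only singularities are $9$
ordinary triple points.
\end{enumerate}
For $k\ge2$ all these groups are non-Hopfian.
\end{theoremx}

Part~\ref{b2} shows that degree $12$ is not minimal, as was asked in
\cite[Question~11.1]{Suciu}.  We do not determine the minimum.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and proves the doubling formula.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:twelve}.
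Section~\ref{sec:nine}, on which that proof does not depend, treats
Theorem~\ref{thm:nine}.

\section{Braids, factorizations, and Hurwitz curves}
\label{sec:prelim}

Our conventions agree with those of \cite{Kulikov04,Suciu}.  We write
$p^q=q^{-1}pq$.

\subsection{Braids acting on tuples}
Artin's faithful left action of $B_m$ on $F_m=\la x_1,\dots,x_m\ra$ is given by
$\sigma_i(x_i)=x_ix_{i+1}x_i^{-1}$ and $\sigma_i(x_{i+1})=x_i$, the other
generators being fixed.  An $m$-tuple $X$ in a group $K$ is a homomorphism
$F_m\to K$, so precomposition defines a right action $X\mapsto X\beta$.  Braid
words are thus read from left to right, and on the entries in positions $i,i+1$
\[
(p,q)\xrightarrow{\ \sigma_i\ }(pqp^{-1},p),\qquad
(p,q)\xrightarrow{\ \sigma_i^{-1}}(q,p^q),\qquad
(p,q)\xrightarrow{\ \sigma_i^{-2}}(p^q,q^{pq}).
\]
The central braid $\Delta_m^2=(\sigma_1\cdots\sigma_{m-1})^m$ sends $X$ to
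$lXl^{-1}$, where $l$ is the product of the entries.  So it fixes $X$ exactly
when $l$ commutes with every entry.  A \emph{band} $g\sigma_ig^{-1}$ fixes $X$
exactly when entries $i$ and $i+1$ of $Xg$ are equal.

For $i<j$ put
\[
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,
(\sigma_i\cdots\sigma_{j-2})^{-1}.
\]
The conjugating word moves entry $i$, unchanged, to position $j-1$.  Hence
$\sigma_{i,j}$ fixes $X$ exactly when entries $i$ and $j$ of $X$ are equal.  These
bands are the half-twists along semicircles on one side of the row of punctures,
and they obey the usual rules: $\sigma_l$ commutes with $\sigma_{i,j}$ if
$\{l,l+1\}$ and $\{i,j\}$ are disjoint; the two satisfy the braid relation if
these sets share exactly one element; and
\begin{equation}
\label{eq:slide}
\sigma_{i,j}=\sigma_i\,\sigma_{i+1,j}\,\sigma_i^{-1}
=\sigma_{j-1}^{-1}\,\sigma_{i,j-1}\,\sigma_{j-1}\qquad(j\ge i+2).
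\end{equation}

\subsection{Factorizations and their curves}
A \emph{factorization} $s$ is a finite sequence of elements of $B_m$.  A dot
denotes concatenation, and $\lambda(b)(s)$ is obtained by replacing each factor
$c$ with $bcb^{-1}$.  The factors generate the \emph{monodromy group} of $s$.
The group $G(s)$ has generators $x_1,\dots,x_m$, with relations saying that every
factor fixes the tuple $(x_1,\dots,x_m)$.  Since stabilizers are subgroups,
\emph{any generating set of the monodromy group may be used in place of the
factors.}

The only facts that we quote about Hurwitz curves are the realization theorem
and the Zariski--van Kampen theorem.

\begin{theorem}[\cite{Moishezon}, {\cite[Thm.~5.3, \S6]{Kulikov04}}]
\label{thm:curves}
Let $s$ be a factorization with product $\Delta_m^2$, each factor being a band or
a conjugate of $\Delta_n^2$.  Then $s$ is the braid monodromy factorization of a
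Hurwitz curve $\overline H\subset\CP^2$ of degree $m$, with one critical point for
each factor: a simple tangency $v^2=u$ or an ordinary $n$-fold point $v^n=u^n$,
respectively, where the pencil is $u=\mathrm{const}$.  Furthermore,
$\pi_1(\C^2\setminus H)\cong G(s)$, with the $x_j$ as meridians, and
$\pi_1(\CP^2\setminus\overline H)$ is the quotient of $G(s)$ by the relation
$x_1\cdots x_m=1$.
\end{theorem}

\subsection{The doubling formula}
Let $\sh\colon B_m\to B_{2m}$ send $\sigma_j$ to $\sigma_{m+j}$.  The double of
four factorizations in $B_m$ is
\[
d(s_1,s_2,s_3,s_4)=s_1\cdot s_2\cdot\sh(s_3)\cdot\sh(s_4)\cdot\tilde r_m\cdot\tilde r_m,
\qquad
\tilde r_m=(\sigma_{m,2m},\dots,\sigma_{2,m+2},\sigma_{1,m+1}).
\]

\begin{lemma}[Kulikov {\cite[Thm.~3.2]{Kulikov04}}]
\label{lem:double}
If each $s_i$ has product $\Delta_m^2$, then $d(s_1,s_2,s_3,s_4)$ has product
$\Delta_{2m}^2$.
\end{lemma}

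\begin{proof}
Let $\delta=\sigma_1\cdots\sigma_{2m-1}$, and let $\varepsilon$ be the same word
with $\sigma_m$ deleted.  Then $\sigma_{1,m+1}=\delta\varepsilon^{-1}$ and
$\varepsilon^m=\Delta_m^2\sh(\Delta_m^2)$.  As
$\delta\sigma_j\delta^{-1}=\sigma_{j+1}$ for $j<2m-1$, we get
$\sigma_{i,m+i}=\delta^i\varepsilon^{-1}\delta^{1-i}$, and the product of
$\tilde r_m$ telescopes:
\begin{equation}
\label{eq:telescope}
\sigma_{m,2m}\cdots\sigma_{1,m+1}=\delta^m\varepsilon^{-m}.
\end{equation}
Conjugation by $\delta^m$ takes $\Delta_m^2$ to $\sh(\Delta_m^2)$, and it is an
involution because $\delta^{2m}$ is central.  So it fixes $\varepsilon^m$, and the
whole product is
$\varepsilon^{2m}(\delta^m\varepsilon^{-m})^2=\delta^{2m}=\Delta_{2m}^2$.
\end{proof}

\begin{remark}
This is, factor by factor, the doubling of \cite{Kulikov04,Suciu}.  There the
band $c_{m,i}$ of $\tilde r_m$ is written as $g\sigma_mg^{-1}$ with
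$g=(\sigma_i\cdots\sigma_{m-1})\sh(\Delta_m^{-1}\sigma_{m-i}\cdots\sigma_1)$, up to
reordering commuting letters.  The Garside element satisfies
$\Delta_m^{-1}\sigma_j=\sigma_{m-j}\Delta_m^{-1}$ and
$\Delta_m=D\sigma_1\cdots\sigma_{m-1}$ with $D\in\la\sigma_2,\dots,\sigma_{m-1}\ra$.
So the argument of $\sh$ equals $(\sigma_1\cdots\sigma_{i-1})^{-1}D^{-1}$.  Since
$\sh(D)$ commutes with $\sigma_m$, \eqref{eq:slide} gives
$c_{m,i}=\sigma_{i,m+i}$.
\end{remark}

\section{The factorizations of degree twelve}
\label{sec:twelve}

This section proves Theorem~\ref{thm:main}.  Let $A_j$ be the full twist on the
strings $3j-2$, $3j-1$, $3j$.  Then
\[
s=A_1\cdot A_1\cdot A_2\cdot A_2\cdot\tilde r_3\cdot\tilde r_3,\qquad
T_k=\lambda(b_k)(s)\cdot U,\qquad
U=s\cdot\sh(s)\cdot\sh(s)\cdot\tilde r_6\cdot\tilde r_6 .
\]
By Lemma~\ref{lem:double}, $s$ has the central product $\Delta_6^2$.  Hence so
does $\lambda(b_k)(s)$, and $T_k$ has product $\Delta_{12}^2$.  It has $4\cdot4=16$
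conjugates of $\Delta_3^2$ and $4\cdot6+12=36$ bands.  This proves~\ref{a1}.

\subsection{The monodromy group}
\label{subsec:monodromy}
Put $\gamma=\sigma_4^{-2}\sigma_5^{-2}\sigma_4^{-1}$, so that
$g_2=\sigma_2(\sigma_3^{-1}\gamma\sigma_3)\sigma_2$.  We have
\[
g_1\,\sigma_{1,5}\,g_1^{-1}=\sigma_{2,5},\qquad
g_2\,\sigma_{1,4}\,g_2^{-1}=\sigma_{1,4}.
\]
The first identity follows from \eqref{eq:slide}, since $\sigma_2$ and $\sigma_3$
commute with $\sigma_{1,5}$.  The second holds because $\gamma$ commutes with
$\sigma_{1,3}$, and $\sigma_2$ with $\sigma_{1,4}=\sigma_3^{-1}\sigma_{1,3}\sigma_3$.
Now $\sigma_1$ satisfies the braid relation with $\sigma_{1,5}$ and with
$\sigma_{1,4}$.  Conjugating by $g_k$, we see that $b_k$ satisfies it with a
factor $c$ of $s$, namely $\sigma_{2,5}$ or $\sigma_{1,4}$.  By \eqref{eq:key},
\emph{the monodromy group of $T_k$ is generated by $b_k$ and the factors of $U$.}

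\subsection{The relation}
\label{subsec:relation}
The bands of $U$ say that $x_i=x_j$ whenever $i\equiv j\pmod3$.  Write $x,y,w$ for
$x_1,x_2,x_3$.  The twists $A_j$ then say that $z=xyw$ is central, so
$G(U)=F(x,y)\times\la z\ra$.  By \S\ref{subsec:monodromy}, $G(T_k)$ is obtained
from this group by equating the first two entries of $Xg_k$, where
$X=(x,y,w,x,y,w)$.  Put $a=x^{-1}y$, and let $*$ mark entries that are not needed.

For $k=1$, on the first four entries,
\[
(x,y,w,x)\xrightarrow{\sigma_1^{-1}}(y,x^y,w,x)
\xrightarrow{\sigma_2}(y,e,*,x)
\xrightarrow{\sigma_3^{-1}}(y,e,x,*)
\xrightarrow{\sigma_2}(y,exe^{-1},*,*),
\]
with $e=(x^yw)(x^y)^{-1}=(y^{-1}z)(y^{-1}a)$.  The relation is
$y=y^{-2}axa^{-1}y^2$, that is, $y=axa^{-1}$.

For $k=2$, the three powers in $\gamma$ act on the last three entries by
\[
(p,q,r)\longmapsto(*,q^{pq},r)\longmapsto(*,q^{pqr},*)\longmapsto(q^{pqr},*,*).
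\]
Using $y^xyw=az$ and then $ywy^{-1}x=(ax)^{-1}z$, we obtain
\[
X\xrightarrow{\sigma_2\sigma_3^{-1}}(x,ywy^{-1},x,y^x,y,w)
\xrightarrow{\gamma}(x,ywy^{-1},x,y^a,*,*)
\xrightarrow{\sigma_3\sigma_2}(x,y^{a^2x},*,*,*,*).
\]
The relation is $x=y^{a^2x}$, that is, $y=a^2xa^{-2}$.

In both cases the relation is $y=a^kxa^{-k}$.  In the free basis $t=x$, $a$ of
$F(x,y)$ it reads $ta=a^kta^{-k}$, or $t^{-1}a^kt=a^{k+1}$.  Since $y=ta$ and
$w=(t^2a)^{-1}z$, this proves~\ref{a2}.

\subsection{The curve}
\label{subsec:curve}
Theorem~\ref{thm:curves} gives a curve $\overline H_k$ with $16$ ordinary triple
points and $36$ simple tangencies.  Its groups are as stated, because
$x_1\cdots x_{12}=z^4$.

The components correspond to the orbits of the monodromy group on the strings.
The orbits for $U$ are the three residue classes modulo $3$.  The first two
entries of $Xg_k$ are conjugate to $x$ and $y$, in some order, and $x,y,w$ are
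pairwise non-conjugate in $G(U)$.  So $b_k$ transposes a string of class $1$ with
one of class $2$.  There are therefore two components: a quartic, formed by the
strings of class $0$, and an octic.

Since $b_k$ preserves both orbits, we may ignore the twist when distributing the
critical points between the components.  Each $A_j$ involves exactly one string
of class $0$.  So each triple point has two branches on the octic and one on the
quartic, which is therefore smooth.  One third of the bands of $\tilde r_3$ and
of $\tilde r_6$ join strings of class $0$, so the quartic carries $12$ tangencies
and the octic $24$.  By Riemann--Hurwitz, their normalizations have Euler
characteristics $8-12$ and $16-24$, hence genera $3$ and $5$.  This
proves~\ref{a3}.

Finally, we recall the argument of Baumslag and Solitar \cite{BS}.  For $k\ge2$,
the endomorphism $a\mapsto a^k$, $t\mapsto t$, $z\mapsto z$ of either group is
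onto, since its image contains $a^k$ and $t^{-1}a^kt=a^{k+1}$.  It kills
$[t^{-1}at,a]$, which is non-trivial by Britton's lemma.  So both groups are
non-Hopfian, and by Malcev's theorem they are not residually finite; see
\cite[Ch.~IV]{LS} for these two classical results.  The proof of
Theorem~\ref{thm:main} is complete.\qed

\section{Factorizations of degree nine}
\label{sec:nine}

We prove Theorem~\ref{thm:nine} by changing first the band and then the untwisted
part $U$.

\subsection{A band for every \texorpdfstring{$k$}{k}}
Let $b_k'=h_k\sigma_1h_k^{-1}$.  Like $g_1$, the braid $h_k$ is $\sigma_1^{-1}$
followed by a word in $\sigma_2,\sigma_3$, so \S\ref{subsec:monodromy} applies to
$b_k'$.  The letter $\sigma_1^{-1}$ takes $(x,y,w,x)$ to $(y,x^y,w,x)$.  Here
$x^y=x^a$, and the last three entries have product $a^{-1}z$.  As
$(\sigma_2\sigma_3)^3$ is the full twist on these three positions, $Xh_k$ begins
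with $y$ and
\[
a^{k+1}x^aa^{-(k+1)}=a^kxa^{-k}.
\]
The relation is again $y=a^kxa^{-k}$, and the rest of Section~\ref{sec:twelve} is
unchanged.  This proves~\ref{b1}.

\subsection{Three blocks of strings}
Put $c_1=(\sigma_{3,6},\sigma_{2,5},\sigma_{1,4},A_1)$,
$c_2=(\sigma_{6,9},\sigma_{5,8},\sigma_{4,7},A_2)$, and
\begin{equation}
\label{eq:nine}
S_k=\lambda(b_k')(s)\cdot U',\qquad U'=A_3\cdot c_2\cdot c_1\cdot c_1\cdot c_2 .
\end{equation}

\begin{lemma}
\label{lem:nine}
The product of $S_k$ is $\Delta_9^2$.
\end{lemma}

\begin{proof}
Let $C_j$ be the product of $c_j$.  Split a $9$-tuple into triples $P,Q,R$ with
products $p,q,r$, and write ${}^gP=gPg^{-1}$.  The braid
$\delta=\sigma_1\cdots\sigma_5$ rotates a $6$-tuple by one place and conjugates it
by its former first entry, so $\delta^3$ sends $(P,Q)$ to $({}^pQ,{}^pP)$.  By
\eqref{eq:telescope}, $C_1=\delta^3A_2^{-1}$, which therefore sends $(P,Q)$ to
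$({}^pQ,P)$.  The braid $C_2$ does the same to the last two triples.  With
$l=pqr$,
\[
(P,Q,R)\xrightarrow{\Delta_6^2A_3}({}^{pq}P,{}^{pq}Q,{}^rR)
\xrightarrow{C_2C_1}({}^lR,{}^{pq}P,{}^{pq}Q)
\xrightarrow{C_1C_2}({}^lP,{}^lQ,{}^lR),
\]
the last step because ${}^lR$ has product $l(pq)^{-1}$.  This is the action of
$\Delta_9^2$, and Artin's action is faithful.
\end{proof}

Every factor of $s$ occurs in $U'$, and the relations of $U'$ again say that
$x_j$ depends only on $j$ modulo $3$ and that $z$ is central.  So
\S\S\ref{subsec:monodromy}--\ref{subsec:curve} apply with $U'$ in place of $U$.
Now there are $9$ triple points and $18$ tangencies, and $x_1\cdots x_9=z^3$.  The
components are a smooth cubic with $6$ tangencies and a sextic with $12$, so both
have genus $1$.  This proves~\ref{b2}.  The last assertion of
Theorem~\ref{thm:nine} follows as in \S\ref{subsec:curve}.\qed

\begin{remark}
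The proof of Lemma~\ref{lem:nine} works for blocks of any size.  Take blocks of
$m+1$ strings in \eqref{eq:nine}, and twist by a braid $\beta\in B_m$ instead of
$b_k'$.  Then $\beta$ commutes with the block twists, and the twisted bands impose
$\beta(x_i)=x_{m+1+i}$, that is, $\beta(x_i)=x_i$.  By Artin's presentation of the
group of the closed braid $\hat\beta$, we obtain
$\pi_1(S^3\setminus\hat\beta)\times\Z$ in degree $3(m+1)$, compared with $4(m+1)$
in \cite[\S1.4]{Suciu}.  For $m=3$ this gives the curves of degree $12$ requested
in \cite[Question~11.2]{Suciu}.  Related braidings of tori in elliptic surfaces
were studied by Vidussi \cite{Vidussi}.
\end{remark}

\end{document}
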